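\documentclass[letterpaper,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Absence of sign order for interfering directed paths in $1+1$ and $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sums over directed paths in a random medium where a fraction $x$ of the weights are negative. For a broad class of continuous distributions of the magnitudes of the weights, we prove that the sign of the sum has no long-range order at any $x>0$ anywhere in the pinned phase, in any dimension. We also prove that in $1+1$ and $2+1$ dimensions the system is pinned for every such distribution and every $x$. Thus these dimensions have no sign phase transition, however weak the disorder. In particular, the ordered phase reported in simulations in $2+1$ dimensions is absent once the magnitudes of the weights are given an arbitrarily small spread.
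\end{abstract}

\maketitle

Sums over directed paths with weights of both signs give the tunneling amplitudes in hopping conduction \cite{nss} and the high-temperature correlations in a spin glass \cite{mksw}. Nguyen, Spivak and Shklovskii \cite{nss} proposed that the sign of such a sum stays biased at arbitrarily long distance when the concentration of negative weights is below a critical value. Whether this ``sign phase transition'' occurs has been disputed since then.

We take the paths to move on $\mathbb{Z}^d$ in discrete ``time'' $t$. Each link is a step to one of the $2d$ nearest neighbors. A step of length zero may also be allowed, and $D$ is the number of allowed steps. The weight of a path is the product of its link weights $w$, so the total weight arriving at site $y$ obeys
\begin{equation}
Z(y,t)=\sum_{y'}Z(y',t-1)\,w(y',y;t)~,
\end{equation}
with $Z(y,0)=1$. Its sign is $s(y,t)$. The signs and magnitudes of the $w$'s are all independent, and each sign is negative with probability $x$, where $0<x\le 1/2$. The magnitudes have a common distribution with all moments finite, and we assume that
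\begin{equation}
\Prob(a\le |w|\le a+\tau)\le C\tau^{\gamma}
\label{holder}
\end{equation}
for some $0<\gamma\le1$, all $a$ and all $\tau>0$. Here and below $c$ and $C$ denote positive constants. Examples are a lognormal $|w|$, a $|w|$ uniform on an arbitrarily short interval, and any positive power of a uniform random number, as simulated in Ref.~\cite{kh}.

The phases of this model are distinguished by growth rates. Let $A_k(z)$ be the total weight of the paths from $(0,0)$ to $(z,k)$, let $M_k(p)=\sum_z\E|A_k(z)|^p$, and define
\begin{equation}
f=\lim_{t\to\infty}\frac{\E\log|Z(0,t)|}{t}~,\quad
f_p=\limsup_{k\to\infty}\frac{\log M_k(p)}{pk}~.
\label{rates}
\end{equation}
We check below that the quenched rate $f$ exists and that $f_1$ is the annealed rate, that of $\E|Z|$. As usual, we call the system \emph{pinned} when $f<f_1$. With positive weights it is known to be pinned at any disorder for $d=1$ \cite{cv} and $d=2$ \cite{lacoin}. With interference, the rigorous results that we know of concern the free energy on trees, see e.g.\ \cite{des}.

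A sign transition was found on hierarchical lattices \cite{am}, and for $d=1$ it was both supported \cite{sff,is} and doubted \cite{mksw}. Kim and Huse \cite{kh} used a scaling argument and simulations of isolated negative domains to conclude that there is none for $d=1$, and they conjectured the same for the pinned phase in every $d$. Baldwin, Laumann and Spivak \cite{bls} extended the $d=1$ argument to weak disorder, but for $d=2$ they concluded from simulations that the sign is ordered for $x$ below about $0.14$. They left three possibilities open for $d=2$: sign order coexists with pinning, or negative weights stabilize an unpinned phase, or the order is lost at times too long to simulate.

In this paper we prove two results, which for the above class of weights rule out the first two possibilities. The first is the conjecture of Ref.~\cite{kh}: \emph{in any dimension and for any $x>0$, if the system is pinned then}
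\begin{gather}
\lim_{T\to\infty}\frac1T\sum_{t\le T}|\E\, s(0,t)|=0~,\label{main1}\\
\lim_{r\to\infty}\limsup_{T\to\infty}\frac1T\sum_{t\le T}\sup_{|y|\ge r}|\E\, s(0,t)s(y,t)|=0~.\label{main2}
\end{gather}
Thus the order parameter $\E\,s$ tends to zero, except possibly along a set of times of zero density. The second result is that \emph{for $d=1$ and $d=2$ the system is always pinned}, so Eqs.~(\ref{main1}) and (\ref{main2}) hold there with no further assumption.

The idea is to construct a random change of the medium that preserves its probability distribution and reverses the sign of $Z$. In the pinned phase the weight is carried by a few narrow bundles of paths. Reversing all the signs in a box that cuts across a bundle reverses the contribution of that bundle. This makes a very improbable pattern of signs, but a long enough bundle already passes through many such patterns, so one more or one fewer goes unnoticed. We must show that the bundles exist in spite of the interference, and that reversing one box does not reroute the paths elsewhere.

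We begin by showing that strong cancellations are rare. Let $X=a_0+\sum_{i\ge1}a_i\zeta_i$, where the $a$'s are fixed and the $\zeta_i$ are independent copies of $w$, or of $|w|$. Write $\|X\|_q=(\E|X|^q)^{1/q}$. Then, uniformly in the $a$'s and their number,
\begin{equation}
\Prob(|X|<\tau\|X\|_2)\le C\tau^{\gamma/4}~.
\label{ball}
\end{equation}
To see this, take $\tau$ small and put $\sigma^2=\sum_{i\ge1}a_i^2$. If $\sigma\le\tau^{1/2}\|X\|_2$, Chebyshev's inequality gives the bound $C\tau$. Otherwise the event implies $|X|<\tau^{1/2}\sigma$. If $|a_i|\ge\tau^{1/4}\sigma$ for some $i\ge1$, we apply Eq.~(\ref{holder}) to that $\zeta_i$. If not, the Berry-Esseen theorem gives the bound $C\tau^{1/4}$. It follows that each moment of $\log(|X|/\|X\|_2)$ is uniformly bounded.

With positive weights a sum of paths is at least as large as any part of it, and we need substitutes for this. Let $X$ be one of the $Z$'s or $A$'s, and let $X_0$ be the part due to the paths that leave a given space-time site. As a function of the $D$ weights leaving that site, $X-X_0$ is constant and $X_0$ has standard deviation at least $c\|X_0\|_2$. So, averaging over these $D$ weights only, Eq.~(\ref{ball}) gives
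\begin{equation}
\E\log\min(|X|,|X_0|)\ge\log\|X_0\|_2-C~.
\label{glue1}
\end{equation}
Also, reversing these $D$ signs reverses $X_0$, and at least one of the two choices has $|X|\ge|X_0|$. Therefore
\begin{equation}
\Prob\big(|X|\ge|X_0|\ \big|\ \mathcal{E}\big)\ge c_0\equiv x^D
\label{glue2}
\end{equation}
for any event $\mathcal E$ that is invariant under this reversal.

Now let $\alpha_k(z)=\E\log|A_k(z)|$, for accessible $z$. By Eq.~(\ref{glue1}), $\alpha_{k+l}(z+z')\ge\alpha_k(z)+\alpha_l(z')-C$. So $\alpha_k(0)/k$ has a finite limit $f$ along even $k$, and since $\alpha_k(z)=\alpha_k(-z)$ we have $\alpha_k(z)\le fk+C$. The sum $A_k(z)$ is linear in the weights of each time step. If we reveal the time steps in order, the martingale increments of $\log|A_k(z)|$ therefore have bounded moments, and Burkholder's inequality gives $\|\log|A_k(z)|-\alpha_k(z)\|_q\le C_q\sqrt k$. Each $Z(y,t)$ is a sum of at most $(2t+1)^d$ such terms, so taking $q>2d$ we find
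\begin{equation}
\E\log\max_{y\in F}|Z(y,t)|=ft+o(t)
\label{growth}
\end{equation}
for any finite set $F$, the lower bound coming from Eq.~(\ref{glue1}). Thus this $f$ is the rate in Eq.~(\ref{rates}). Similarly $c_0\max_z\E|A_t(z)|\le\E|Z(0,t)|\le M_t(1)$, so $f_1$ is the annealed rate. By Jensen's and H\"older's inequalities $f_p\ge f$, $f_p$ is nondecreasing, and $pf_p$ is convex, so $f_p$ is continuous for $p>0$.

We rescale the weights so that $f=0$. Let $p^*$ be the supremum of the $p$ with $f_p=0$, or zero if there are none. Our first task is to show that \emph{$p^*=0$ whenever the system is pinned, and whenever $d\le2$}. Both statements rest on the following bound. If $0<p^*<\infty$, then for any $\epsilon>0$ and any $p<p^*$ close enough to $p^*$,
\begin{equation}
\sum_{k\le n}M_k(p)\le Cn^{\epsilon}\quad\text{for all }n.
\label{sum}
\end{equation}
The proof uses rare regions of duration of order $\log n$ that amplify the weight by a power of $n$. We take this device from Junk and Lacoin \cite{jl}, who used it for positive weights.

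To prove Eq.~(\ref{sum}), we first bound $\Theta(U)=\Prob(\sup_{k,z}|A_k(z)|\ge U)$. Let $U>1$, and let $\theta$ be the probability that the level $U$ is reached by time $l$. Restarting from the site where it is first reached and using Eq.~(\ref{glue2}), we see that the level $U^j$ is reached by time $jl$ with probability at least $(c_0\theta)^j$. Since $f_p=0$ for $p<p^*$, this forces $c_0\theta U^p\le1$. Letting $l\to\infty$ and $p\to p^*$ gives
\begin{equation}
\Theta(U)\le U^{-p^*}/c_0~,
\label{tail}
\end{equation}
which also holds trivially for $U\le1$.

In the other direction, take $q>p^*$. There must be some $k$, $z$ and $U>1$ with $c_0\Prob(|A_k(z)|\ge U)\ge U^{-q}$. Otherwise, integrating the tail up to $U=e^{Ck}$ and using the $2q$-th moment beyond that, we would get $\E|A_k(z)|^q\le Ck$, contrary to $f_q>0$. By Eq.~(\ref{glue2}), the event $|A_{jk}(jz)|\ge V\equiv U^j$ then has probability $\pi\ge V^{-q}$. We call this event, translated to start from a space-time site $\xi$, a peak at $\xi$. We choose the least $j$ with $V\ge n^{(d+2)/p^*}$. Then a peak lasts a time at most $C\log n$, and $\pi\le Cn^{-d-2}$ by Eq.~(\ref{tail}).

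Now split the at most $Cn^{d+1}$ sites accessible by time $n$ into $C(\log n)^{d+1}$ classes, so that peaks at different sites of one class involve disjoint sets of links. Write $A(\xi)$ for the weight from the origin to $\xi$. Consider the event that $|A(\xi)|\ge\tau$, that there is a peak at $\xi$, and that $|A|\ge\tau V$ at the end of this peak. By Eq.~(\ref{glue2}) its probability is at least $c_0\pi\Prob(|A(\xi)|\ge\tau)$. The probability that it occurs both at $\xi$ and at a given other site of the class, no earlier than $\xi$, is at most $\pi^2\Prob(|A(\xi)|\ge\tau)$. Since $n^{d+1}\pi\to0$, inclusion-exclusion gives $\Theta(\tau V)\ge\frac12c_0\pi\sum_\xi\Prob(|A(\xi)|\ge\tau)$ for each class when $n$ is large. Adding the classes and using Eq.~(\ref{tail}),
\begin{equation}
\sum_\xi\Prob(|A(\xi)|\ge\tau)\le C(\log n)^{d+1}V^{q-p^*}\tau^{-p^*}
\end{equation}
for all $\tau>0$. For $q$ close to $p^*$ this is at most $Cn^{\epsilon/2}\tau^{-p^*}$. The left side is also at most $Cn^{d+1}$. Integrating the smaller of these two bounds against $p\tau^{p-1}d\tau$ gives $Cn^{\epsilon/2+(d+1)(1-p/p^*)}$, which proves Eq.~(\ref{sum}).

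For $p<1$ we have $M_{k+l}(p)\le M_k(p)M_l(p)$. Along even $k$ we also have $M_k(p)\ge e^{p\alpha_k(0)}=e^{-o(k)}$, so $M_k(p)\ge1$ for all $k$. Comparing with Eq.~(\ref{sum}), we see that $0<p^*\le1$ is impossible in any dimension. A pinned system has $p^*\le1$, so it has $p^*=0$.

Next take $d\le2$, where we must also exclude $p^*>1$. We need a fact about space-time random walks. Suppose the independent steps $(z,t)$ have $|z|\le t$ and a law $\rho$ that is symmetric in $z$, has an exponential tail in $t\ge1$, and allows $t=1$. Let $G(z,t)$ be the probability that the walk visits $(z,t)$. By the renewal theorem $\sum_zG(z,t)\ge c$. By Kolmogorov's inequality for the first $t$ steps, at least half of this comes from $|z|\le C\sqrt t$, a set of at most $Ct$ sites. Hence
\begin{equation}
\sum_zG(z,t)^r\ge c\,t^{1-r}\qquad(r\ge1).
\label{walk}
\end{equation}
The sites visited by both of two independent walks form a renewal process, and taking $r=2$ shows that it is recurrent.

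Let $\bar w=\E w\ge0$ and $\bar f=\log(D\bar w)$. The moment $\E A_k(z)^2$ is a sum over pairs of paths, which we cut at the sites they share. A piece of duration one is a doubled link, with weight $\E w^2$, and a piece of duration $t\ge2$ has weight $\bar w^{2t}$. Multiply the weight of each piece by $e^{-2\phi t}$. If $\bar w>0$, the total weight of all pieces exceeds one at $\phi=\bar f$, because two ordinary walks are certain to meet again and $\E w^2>\bar w^2$. So there is a $\phi>\bar f$ at which the total is one, as is obvious also for $\bar w=0$. This defines a step law $\rho$ of the above kind, with
\begin{equation}
\E A_k(z)^2=e^{2\phi k}G(z,k)~,\qquad f_2=\phi>\bar f~.
\label{second}
\end{equation}

The same reasoning gives $f_4>f_2$. The average of $A_k(z)^2$ over the signs alone is a polynomial in the magnitudes with nonnegative coefficients, and its mean square is at most $\E A_k(z)^4$. The mean of a product of two of its monomials is at least the product of their means times $\chi^J$. Here $\chi=\E w^4/(\E w^2)^2>1$, and $J$ counts the links that are doubled in both. So $e^{-4\phi k}M_k(4)$ is at least the average of $\chi^J$, for two independent $\rho$-walks that share $J$ unit steps, on the event that they meet at time $k$. By recurrence, the pieces between successive meetings have total weight $1+(\chi-1)\sum_z\rho(z,1)^2>1$, so this average grows exponentially. Thus $f_4>f_2\ge0$, and by continuity $p^*<4$.

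If $p^*>1$ then $\bar f\le f_1=0$, and there are three cases. If $p^*>2$, then $\phi=0$, and Eqs.~(\ref{walk}) and (\ref{second}) give $M_k(p)\ge ck^{1-p/2}$ for $2<p<p^*$. This contradicts Eq.~(\ref{sum}), since $p^*<4$. If $p^*\le2$ and $\bar f=0$, then $f_2>0$, so in fact $p^*<2$. Now $\E A_k(z)$ is the $G$ of the ordinary walk, so $M_k(p)\ge ck^{1-p}$ for $1<p<p^*$, which again contradicts Eq.~(\ref{sum}).

The remaining case is $1<p^*\le2$ with $\bar f<0$. Along each path we write
\begin{equation}
\prod_{t\le k}w_t=\bar w^k+\sum_{t\le k}\bar w^{t-1}(w_t-\bar w)\prod_{t<t'\le k}w_{t'}~.
\end{equation}
Propagate an arbitrary initial vector $v$ for $k$ steps, and collect the terms according to the link that carries $w_t-\bar w$. In order of decreasing $t$ these terms are martingale differences, for which $\E|\sum_iX_i|^p\le2\sum_i\E|X_i|^p$ when $1\le p\le2$ \cite{vbe}. Each step with the constant weight $\bar w$ multiplies $\sum_y|v(y)|^p$ by at most $e^{p\bar f}$. So the $k$ random steps multiply it on average by at most
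\begin{equation}
C\Big[e^{p\bar fk}+\sum_{t=1}^ke^{p\bar f(t-1)}M_{k-t}(p)\Big]~.
\end{equation}
This must be at least one for every $k$, since otherwise $M_{jk}(p)$ would decay exponentially with $j$. Summing over $k$ gives $\sum_{k\le n}M_k(p)\ge cn-C$, which contradicts Eq.~(\ref{sum}). Thus $p^*=0$ for $d\le2$. In particular $f_1>f$, which is our second result.

We now assume only that $p^*=0$, in any dimension, and derive Eqs.~(\ref{main1}) and (\ref{main2}). From here on we fix $p=\gamma/10$. For the sums $X$ in Eq.~(\ref{ball}) we then have $\E|X|^{4p}\le\|X\|_2^{4p}$ and $\E|X|^{-2p}\le C\|X\|_2^{-2p}$. By Minkowski's and Jensen's inequalities, any nonzero combination $u=\sum_ic_i|X_i|^p$ with $c_i\ge0$ obeys
\begin{equation}
\|u\|_4\le C\,\E u~,\qquad\|1/u\|_2\le C/\E u~.
\label{regular}
\end{equation}

The first step is to show that the weight is concentrated on a few links. For the endpoint of a path with positive weights this is a theorem of Bates and Chatterjee \cite{bc}, following Vargas \cite{vargas}. We use their mechanism, that weight which is spread out would grow too fast. Let $U_e\ge0$ be fixed numbers, finitely many nonzero and not all zero, on the links $e$ of one time step. Let $y_e$ be the starting site of $e$, and put $S(t)=\sum_eU_e|Z(y_e,t)|^p$. Call a term small if it is less than $\delta S(t)$, and let $\pi_t$ be the probability that the small terms add up to more than $\epsilon S(t)$. We claim that for each $\epsilon>0$ there is a $\delta>0$, \emph{independent of the $U_e$}, such that $\limsup_TT^{-1}\sum_{t\le T}\pi_t\le\epsilon$.

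Since $f_p>0$, and Eq.~(\ref{glue2}) gives $\E|A_{2l}(0)|^p\ge c_0(\E|A_l(z)|^p)^2$, there are arbitrarily large even $k$ with $\E|A_k(0)|^p\ge e^{ck}$. Take such a $k$ and condition on the weights up to time $t$. Let $A^y$ be the weight of the paths from $(y,t)$ to $(y,t+k)$, and put
\begin{equation}
W_y=\min\big(|Z(y,t+k)/Z(y,t)|,\,|A^y|\big)^p~.
\end{equation}
Then $S(t+k)/S(t)$ is at least the average of the $W_{y_e}$, weighted by the terms of $S(t)$. By Eq.~(\ref{glue1}), $\E\log W_y\ge p\alpha_k(0)-C=-o(k)$ and $\E W_y\ge ce^{ck}$. So by concavity the conditional mean of $\log[S(t+k)/S(t)]$ is always at least $-o(k)$.

When the small terms exceed $\epsilon S(t)$, we keep only those. The $W_y$ at sites more than $2k$ apart are independent, and the second moments of $W_y$ and $\log W_y$ are bounded by constants depending only on $k$. So the weighted average over the small terms has variance at most $C_k\delta/\epsilon$, and by concavity the negative part of its logarithm has a bounded second moment. For small enough $\delta$ the mean of its logarithm is thus at least $ck-C$. Altogether,
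\begin{equation}
\E\log\frac{S(t+k)}{S(t)}\ge-o(k)+\pi_t\,(ck+\log\epsilon-C)~.
\end{equation}
The average of the left side over $t\le T$ telescopes, and tends to zero by Eq.~(\ref{growth}). Taking $k$ large, and then $\delta$ small, proves the claim.

Now consider the endpoint $(0,n)$ and write $Z=Z(0,n)$. We take $n$ uniformly random in $\{1,\dots,T\}$, and all bounds below refer to the upper limit as $T\to\infty$, taken before any other limit. Call the links from time $n-j$ to time $n-j+1$ ``layer $j$''. For each layer, $Z=\sum_ew_ea_e$, where the $a_e$ do not depend on the weights in that layer and only finitely many are nonzero. Put
\begin{equation}
S_j=\sum_{e\,\in\,\text{layer }j}|a_e|^p~,\qquad\mu_j(e)=|a_e|^p/S_j~.
\end{equation}
Each $a_e$ is $Z(y_e,n-j)$ times a factor from the later layers. These factors are independent of the earlier weights, and their law does not depend on $n$. So the claim and Fatou's lemma give, for every $j$ and with the same $\delta$,
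\begin{equation}
\E\,\mu_j\{e:\mu_j(e)<\delta\}\le2\epsilon~.
\label{atoms}
\end{equation}
Hence $1/\max_e\mu_j(e)$ is bounded in probability, uniformly in $j$, and by Eq.~(\ref{ball}) so is $S_j/|Z|^p$. Also, if a set $F$ of links of layer $j$ is chosen without using the weights of that layer, then averaging over those weights gives
\begin{equation}
\E\Big(\sum_{e\in F}|w_ea_e|\Big)^p\le C\mu_j(F)S_j~.
\label{part}
\end{equation}
So $\sum_e|w_ea_e|/|Z|$ is bounded in probability, uniformly in $j$, and a set with small $\mu_j(F)$ contributes little to it.

The second step is to choose a scale that separates the bundles from each other. Fix a large integer $N$. Put $L_0=1$, and for $b=1,\dots,N$ put
\begin{equation}
\ell_b=NL_{b-1}~,\qquad k_b=\lceil Nx^{-D\ell_b^d}\rceil~,
\end{equation}
and let $L_b\ge N(k_b+\ell_b)$ be a multiple of $\ell_b$. We pick $b$ uniformly at random and drop the subscript. We also pick $j_0$ uniformly from $\{1,\dots,Nk_N\}$, and call the layers $j_0<j\le j_0+k$ the window. We tile $\mathbb{Z}^d$ by cubes $\Lambda$ of side $L$, with a uniformly random offset, and divide each cube into boxes $B$ of side $\ell$. A link belongs to the cube and box of its starting site, and distances are in the maximum norm. Averages now include these random choices. The symbols $o(\cdot)$ and $\asymp$ refer to $N\to\infty$: they mean that a ratio tends to zero in measure, and that a ratio and its inverse are bounded in measure.

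Let $\Phi$ be the sum of $|w_ea_e|$ over the links in the window that go from one cube to another. A link does so with probability at most $1/L$. So in the recursion above we can, and do, take each $L_b$ so large that $\Phi\le|Z|/N$ with probability at least $1-1/N$. Let $Y_\Lambda$ be the sum of $w_ea_e$ over the links of layer $j_0+1$ in $\Lambda$. Then $Z=\sum_\Lambda Y_\Lambda$. Since paths move between cubes only along the links counted in $\Phi$, every layer $j$ of the window has
\begin{equation}
\sum_\Lambda\Big|Y_\Lambda-\sum_{e\in\Lambda,\ \text{layer }j}w_ea_e\Big|\le2\Phi=o(|Z|)~.
\label{flux}
\end{equation}

Pick $j$ uniformly from the window, and two links independently from $\mu_j$. The ranges $(L_{b-1},L_b]$ are disjoint, and for each $b$ the law of $j$ is within $1/N$ of that of $j_0$ in total variation. So the distance between the two links lies in $(L_{b-1},L_b]$ with probability at most $2/N$. At larger distances they are in different cubes, and at smaller distances they are in different boxes with probability at most $d/N$. Therefore the cube $\Lambda$ and box $B$ of a link drawn from $\mu_j$ satisfy
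\begin{equation}
\E\,\mu_j(\Lambda\setminus B)\le(d+2)/N~.
\label{gap}
\end{equation}
Call a box deep if it is farther than $2k$ from the outside of its cube. Because of the random offset, this $B$ is deep with probability at least $1-C/N$.

The third step is to define the reversals. In layer $j$, let $m_j(\Lambda)$ be the largest $|a_e|^p$ in $\Lambda$, and let $B_j(\Lambda)$ be the box where it occurs, with ties broken in a fixed order. Put $g_j(\Lambda)=m_j(\Lambda)/\sum_{\Lambda'}m_j(\Lambda')$ if this box is deep, and $g_j(\Lambda)=0$ if not. None of these depend on the weights in layer $j$. For a box $B$ in a given layer, let $P_B$ be the probability of the pattern of signs it contains and $P_B'$ that of the reversed pattern. Put $\kappa_B=1+P'_B/P_B$, which has mean 2 and lies between $1$ and $2k/N$. Finally, put
\begin{equation}
r_j(\Lambda)=\kappa_{B_j(\Lambda)}\,g_j(\Lambda)~,\qquad R(\Lambda)=\frac1k\sum_jr_j(\Lambda)~,
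\end{equation}
where sums on layers run over the window. We define a measure $\nu$, of total mass at most 2, on triples made of a medium, a layer $j$ and a cube $\Lambda$:
\begin{equation}
\nu(F)=\E\,\frac1k\sum_{j,\Lambda}r_j(\Lambda)\,F(j,\Lambda)~.
\label{nu}
\end{equation}
A prime will denote the value of a quantity after all the signs of layer $j$ in $B=B_j(\Lambda)$ are reversed. Since $P_B\kappa_B=P_B+P_B'$, \emph{the measure $\nu$ is invariant under this reversal}. For the same reason, if $F'=F$ we may replace $r_j$ by $2g_j$ in Eq.~(\ref{nu}).

For a set of sites $F$, let $u_j(F)$ be the sum of $(1+|w_e|^p)|a_e|^p$ over the links of layer $j$ in $F$. Then under $\nu$,
\begin{gather}
m_j(\Lambda)\asymp u_j(B)\asymp u_j(\mathbb{Z}^d)\asymp|Y_\Lambda|^p~,\label{good1}\\
u_j(\Lambda\setminus B)=o(m_j(\Lambda))~,\quad|Y_\Lambda+Y'_\Lambda|=o(|Y_\Lambda|)~.\label{good2}
\end{gather}
To check this, let $Y_B=\sum_{e\in B}w_ea_e$ in layer $j$. Since $B$ is deep, $Y_\Lambda'=Y_\Lambda-2Y_B$, and the $Y$'s of the other cubes are unchanged. So it suffices to prove the relations with $|Y_B|$ in place of $|Y_\Lambda|$ on their right sides. They then involve only invariant quantities, so we may use the weights $g_j$. With these weights the largest link of $\Lambda$ has a distribution bounded by $\mu_j/\max_e\mu_j(e)$, so Eqs.~(\ref{atoms}) and (\ref{gap}) give $m_j(\Lambda)\asymp S_j$ and $\mu_j(\Lambda\setminus B)=o(1)$. Averaging over the weights in layer $j$ now gives the statements about $u_j$. Eqs.~(\ref{ball}) and (\ref{part}) give $|Y_B|^p\asymp S_j$, and Eq.~(\ref{flux}) gives $|Y_\Lambda-Y_B|=o(|Y_B|)$.

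The fourth step is to show that a reversal hardly changes $R=R(\Lambda)$. We claim that for each $\tau>0$,
\begin{equation}
\nu\big[(1-R'/R)_+\,;\,R\ge\tau\big]\to0~.
\label{stable}
\end{equation}
Extend $\nu$ to a measure $\nu_2$ by choosing a second layer $i$ with probability $r_i(\Lambda)/(kR)$. This measure is symmetric in $i$ and $j$, so Eqs.~(\ref{good1}) and (\ref{good2}) hold for both layers, and $m_i(\Lambda)\asymp m_j(\Lambda)$. The left side of Eq.~(\ref{stable}) is at most $\nu_2[(1-r_i'/r_i)_+\,;\,R\ge\tau]$, and the terms with $i=j$ contribute at most $4/(N\tau)$. So it is enough to show that $r_i'/r_i\to1$ in measure for $i\ne j$.

Write $Z=\sum w_ew_{e'}a_{ee'}$, with $e$ in layer $j$ and $e'$ in layer $i$. The reversal does not change $a_{e'}$ unless $e'$ is within distance $k$ of $B$. In that case, because $B$ is deep, it changes $a_{e'}$ into $-a_{e'}+2\sum_{e\in\Lambda\setminus B}w_ea_{ee'}$. Let $\E_i$ be the average over the magnitudes in layer $i$. By Eq.~(\ref{ball}), $\E_i|a_e|^p\ge c\max_{e'}|a_{ee'}|^p$. So each $|a_{e'}|^p$ changes by at most
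\begin{equation}
C\,Q(B)\,u_j(\Lambda\setminus B)~,\qquad Q(B)\equiv\frac{\E_i\,u_j(\Lambda\setminus B)}{u_j(\Lambda\setminus B)}~,
\end{equation}
where $B$ is held fixed in the average and $0/0$ means 1. Suppose that $Q(B_j(\Lambda))$ is bounded in $\nu_2$-measure. Then these changes are $o(m_i(\Lambda))$. By Eq.~(\ref{good2}) for layer $i$, so are the values of $|a_{e'}|^p$ in $\Lambda\setminus B_i(\Lambda)$. Hence, off a set of vanishing measure, $B_i(\Lambda)$ and its signs are unchanged and $m_i'(\Lambda)/m_i(\Lambda)\to1$. The other cubes are not affected, so $r_i'/r_i\to1$.

It remains to bound $Q$. This needs care, because the choice of $j$ and $B_j(\Lambda)$ depends on the magnitudes in layer $i$, so we sum over all boxes. For any box $B$ in layer $j$ put $h(B)=u_j(B)/u_j(\mathbb{Z}^d)$ and $h_0(B)=\E_iu_j(B)/\E_iu_j(\mathbb{Z}^d)$. For given $i$ and $\Lambda$ define
\begin{equation}
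H=\frac1k\sum_{j\ne i}\sum_{B\subset\Lambda}\kappa_B\,h(B)~,
\end{equation}
omitting boxes with $h_0(B)=0$. Let $H_0$ be the same sum with $h_0$ in place of $h$, and let $H_K$ be the part of $H$ with $Q(B)>K$. By Eq.~(\ref{regular}), $Q(B)>K$ has probability at most $C/K^2$ under $\E_i$. H\"older's inequality, with exponents $4,2,4$, and Eq.~(\ref{regular}) then give $\E_iH_K\le CK^{-1/2}H_0$. Eq.~(\ref{regular}) also gives $\E_i[h_0(B)/h(B)]\le C$, so $\E_i[H_0/H]\le C$ by convexity. By the Schwarz inequality, $\E_i\sqrt{H_K/H}\le CK^{-1/4}$.

Now regard $i$ as the layer chosen by $\nu$. Since $r_i(\Lambda)$ does not depend on the magnitudes in layer $i$, we obtain the first of the two bounds
\begin{equation}
\nu\big(\sqrt{H_K/H}\big)\le CK^{-1/4}~,\qquad\nu(H/R)\le2~,
\end{equation}
with $H_K/H=0$ if the sums are empty. For the second, restore the term $j=i$ in $H$, so that the sum over $i$ cancels the factor $1/R$. Then use that the $h(B)$ of a layer add up to one and do not depend on its signs. Together these bounds show that $H_K/R\to0$ in $\nu$-measure as $K\to\infty$, uniformly in $N$. Since $g_j\le1$, for $B=B_j(\Lambda)$ we have
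\begin{equation}
\nu_2\big(i\ne j,\ Q(B)>K,\ h(B)\ge\delta\big)\le\nu\Big[\min\Big(1,\frac{H_K}{\delta R}\Big)\Big].
\end{equation}
As $h(B)\asymp1$ by Eq.~(\ref{good1}), this bounds $Q$ in measure and proves Eq.~(\ref{stable}).

The last step is to reverse $Z$. Fix $0<\eta<1$ and visit the cubes one at a time, in a fixed order, always using the current medium. If $R(\Lambda)>0$, we choose a layer $j$ with probability $r_j(\Lambda)/(kR)$ and propose to reverse its signs in $B_j(\Lambda)$. If
\begin{equation}
|Y_\Lambda+Y_\Lambda'|\le\eta\min(|Y_\Lambda|,|Y_\Lambda'|)~,
\label{accept}
\end{equation}
we accept with the Metropolis probability $\min(1,R/R')$, and otherwise we reject. The probability flow for an allowed move is proportional to $(P_B+P_B')\,g_j\min(1/R,1/R')$, which is the same for the opposite move. So the distribution of the medium is exactly preserved at every visit, for each value of $n$.

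Let $\Sigma=\sum_\Lambda|Y_\Lambda|$, so that $\Sigma\asymp|Z|$. Each $Y_\Lambda$ can change only at its own visit, so $\Sigma$ grows by at most a factor $1+\eta$ during the process. The expected fraction of the initial $\Sigma$ in the cubes that are not reversed is therefore at most $1+\eta$ times
\begin{equation}
\E\sum_{\Lambda:\,R(\Lambda)<\tau}\frac{|Y_\Lambda|}{\Sigma}+\frac1\tau\,\nu\big[\Prob(\text{reject})\,;\,R\ge\tau\big]~.
\label{fail}
\end{equation}
The second term vanishes as $N\to\infty$. Indeed, Eq.~(\ref{accept}) fails on a set of vanishing measure by Eq.~(\ref{good2}), and by the invariance of $\nu$ the quantity $\nu[(1-R/R')_+\,;\,R\ge\tau]$ is at most the left side of Eq.~(\ref{stable}).

For the first term, $R(\Lambda)<\tau$ implies $g_j(\Lambda)<2\tau$ for at least half of the layers, because $\kappa_B\ge1$. So this term is at most twice the expected fraction of $\Sigma$ in cubes with $g_j(\Lambda)<2\tau$, for a uniformly chosen $j$. With probability tending to one, every link with $\mu_j(e)\ge2\tau$ is in a deep box, and then these cubes contain only links with $\mu_j(e)<2\tau$. By Eqs.~(\ref{atoms}), (\ref{part}) and (\ref{flux}), the first term in Eq.~(\ref{fail}) thus vanishes when $N\to\infty$ and then $\tau\to0$.

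The final value $Z^*$ of the sum therefore satisfies
\begin{equation}
|Z+Z^*|\le\eta\Sigma+o(\Sigma)~.
\end{equation}
By taking $\eta$ small and $N$ large, we make the probability that $Z$ and $Z^*$ have the same sign as small as we like. They have the same distribution for each $n$, so this probability bounds the average of $|\E\,s(0,n)|$ over $n$, which proves Eq.~(\ref{main1}). For fixed $N$ the reversed links lie within a bounded space-time distance of $(0,n)$, so $s(y,n)$ is unchanged for all large enough $|y|$. This proves Eq.~(\ref{main2}) in the same way.

The simulations of Ref.~\cite{bls} have weights on sites, so that all the links leaving a site share one weight. Both of our results hold in that case too, with $e$ running over the sites of a layer and with two changes in the proof. In deriving Eq.~(\ref{second}), a piece of duration $t$ has weight $\bar w^{2t-2}\E w^2$, and the factor $\chi$ comes from the starting site of a shared step. Also, $\Phi$ must still be a sum over links. Here $a_y=Z(y,n-j)\sum_zw_zv_z$, summed over the successors $z$ of $y$, where $v_z$ comes from the layers after that of $z$. Applying Eq.~(\ref{regular}) to the weights $w_z$ shows that $\sum_{y,z}|Z(y,n-j)w_yw_zv_z|^p/S_j$ is bounded in probability, which is all that the choice of $L_b$ requires. Including the weight of the final site, as in Ref.~\cite{bls}, only multiplies $s$ by an independent sign. Thus that model has no sign order in $2+1$ dimensions, at any $x>0$, once its weights $\pm1$ are given magnitudes uniform in $[1-\delta,1+\delta]$, however small $\delta$ is. Our proof does not cover $\delta=0$ itself, where exact cancellations occur, and it gives no useful estimate of the time at which the order is lost.

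For $d\ge3$, suppose that the model with weights $|w|$ is pinned, with a difference $\Delta$ between its annealed and quenched rates. Its quenched rate is at least $f$, while $f_1\ge\bar f$. So the signed model is pinned, and has no sign order, at least for $0<x<(1-e^{-\Delta})/2$. On the other hand, sign order does occur for $d\ge3$ at weak disorder, by the standard second-moment argument \cite{bolt}. The ratio $\E Z^2/(\E Z)^2$ is the average of $(\E w^2/\bar w^2)^J$, where the number $J$ of links shared by two random walks has a geometric tail. For small $x$ and a narrow distribution of magnitudes this ratio stays below $5/4$, and Chebyshev's inequality gives $\E\,s\ge1/2$ at all times. So for the weights considered here, $3+1$ is the lowest dimension that has a sign-ordered phase.

\end{document}
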